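\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sur}{\mathrm{sur}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Convexity and a Subcubic Algorithm for Minimum Energy Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single processor must execute $n$ preemptive jobs with release times and deadlines. It spends one unit of energy per time unit while it is on, nothing while it sleeps, and $L$ units whenever it wakes up. Baptiste, Chrobak and D\"urr showed that a schedule of minimum energy can be found in time $O(n^5)$, or $O(n^4)$ for unit jobs, and asked whether these bounds can be improved. We show that the problem has a hidden convex structure. The least amount of wasted energy is a convex function of the number of wake-ups. Moreover, once $O(n^2)$ coefficients are known, the problem is the dual of a minimum-cost flow problem. From this we derive a deterministic exact algorithm, for arbitrary processing times and arbitrary $L$, with running time $n^{5/2+o(1)}$ times a polynomial in the bit length of the input numbers.
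\end{abstract}

\section{Introduction}

\paragraph{Sleeping to save energy.}
An idle processor can be put to sleep, but waking it up has a price. A scheduler that has some freedom should therefore group the work so that the idle time comes in a few long stretches. The basic offline form of this task is the problem $1|r_j;\mathrm{pmtn}|E$ described in the abstract. For $L=1$ it asks for a schedule with the fewest gaps.

Irani and Pruhs~\cite{IP} asked whether this problem is solvable in polynomial time. Baptiste~\cite{Bap} gave an $O(n^7)$ algorithm for unit jobs and $L=1$. Baptiste, Chrobak and D\"urr~\cite{BCD} then solved the general problem in time $O(n^5)$, and the case of unit jobs in time $O(n^4)$. Their first open question was whether one can do better. As far as we know, these have remained the best published bounds.

\paragraph{Our results.}
Suppose that the processor may sleep at most $g$ times between its first and its last job. Let $W(g)$ be the least time that it must then spend on but idle. Apart from terms that do not depend on the schedule, the minimum energy is $\min_g\,(Lg+W(g))$.

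\begin{theorem}\label{thm:convex}
For every feasible instance, $W$ is convex: $2W(g)\le W(g-1)+W(g+1)$ for all $g\ge1$.
\end{theorem}

Thus each additional wake-up saves no more than the previous one did, and every point of the trade-off curve is optimal for some real wake-up cost. We prove the theorem by replacing the objective with a discretely convex function that has the same optimal values. This function is also the basis of our algorithm.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves $1|r_j;\mathrm{pmtn}|E$ in time $n^{5/2+o(1)}\log^{O(1)}U$, where $U\ge 2$ bounds the numbers in the input. After this computation, the optimum for any other wake-up cost, or for any budget on the number of wake-ups, can be found in time $n^{2+o(1)}\log^{O(1)}U$.
\end{theorem}

This halves the exponent of~\cite{BCD} for arbitrary jobs, and it also improves their bound for unit jobs. Unlike their algorithms, ours is only weakly polynomial, because it calls a fast minimum-cost flow algorithm.

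Section~\ref{sec:prelim} restates the problem in terms of filling bins, and Section~\ref{sec:idea} gives an informal overview. Theorem~\ref{thm:convex} is proved in Section~\ref{sec:convex}. Section~\ref{sec:stable} shows that optimal solutions of related subproblems stay close to each other, and Section~\ref{sec:corridor} gives a fast dynamic program that searches near a given solution. Section~\ref{sec:energy} combines these parts to prove Theorem~\ref{thm:main}.

\paragraph{Other relevant work.}
The faster algorithms known for general windows are approximate. For the total energy, including the energy spent on jobs, there are $O(n\log n)$-time algorithms with ratios $2$~\cite{ISG} and $35/18$~\cite{AKK}. For the number of gaps with unit jobs, a greedy algorithm achieves ratio $2$ in time $O(n^2\log n)$~\cite{CFH}. Other objectives involving gaps are studied in~\cite{CGLN}. On parallel processors the problem has constant-factor approximations~\cite{AGKK,AKK}, and Bidlingmaier~\cite{Bid} recently proved it NP-hard for two processors.

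We use several earlier ideas. The cells in Lemma~\ref{lem:reduction} are close to the gap skeletons of~\cite{AKK}. The dynamic program in Section~\ref{sec:corridor} follows~\cite{BCD} in recording the farthest point reachable with a given number of gaps, and in splitting a solution where the least urgent job is used. Our convex function is $L^\natural$-convex in the sense of Murota~\cite{Mur}, and the arguments with pointwise maxima and minima are standard in that theory and in~\cite{Top}. Convexity in the number of links was derived by uncrossing, for shortest paths in Monge graphs, in~\cite{AST}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Schedules.}
Job $j$ has an integer release time $r_j$, deadline $d_j$ and processing time $p_j\ge1$. We assume that the instance is feasible, which the earliest-deadline rule decides. A \emph{gap} is a maximal idle interval between two busy periods, and a gap of length $\ell$ costs $\min\{\ell,L\}$. Hence $W(g)$ is the minimum, over all feasible schedules, of the total length of all gaps except the $g$ longest.

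\paragraph{Filling bins.}
We will work with a different problem. There is a row of bins with integer capacities $u_t\ge0$. There are also jobs, each with an integer size and a \emph{window}, which is an interval of bins. We declare some bins \emph{open} and the others \emph{closed}. A \emph{packing} distributes the jobs, or parts of them, over closed bins in their windows, respecting the capacities. The \emph{waste} is the least possible unfilled capacity in the closed bins. The goal is to minimize the waste with a given number of open bins.

\begin{lemma}[reduction]\label{lem:reduction}
In time $O(n^2)$ one can construct a bin instance with $O(n)$ bins and jobs, and with numbers of size $O(U)$, in which the minimum waste with at most $g+2$ open bins is $W(g)$, for all $g\ge0$. An optimal set of open bins yields an optimal schedule by one minimum-cost flow computation on $O(n^2)$ arcs and $O(n^2)$ further steps.
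\end{lemma}

\begin{proof}
Let $\Lambda=\max d_j-\min r_j$, $t_0=\min r_j-\Lambda$ and $t_1=\max d_j+\Lambda$. In any schedule, the first and last idle intervals in $[t_0,t_1]$ are the two longest. So $W(g)$ is the total idle time in $[t_0,t_1]$ minus the largest achievable total length of $g+2$ idle intervals.

\emph{Cells.} Call $[R,D]$ \emph{clear} if no job has $R<r_j$ and $d_j<D$. Let $R$ range over $t_0$ and the release times, and $D$ over the deadlines and $t_1$. Start with the smallest values. Repeatedly advance $D$ if this gives a clear interval, and otherwise advance $R$, until both are at their largest values. This produces clear intervals $[R_i,D_i]$, $i=1,\dots,m\le2n+1$, which we call \emph{cells}.

We advance $R$ only if $D=t_1$ or some job has $R<r_j<d_j\le D$. Therefore $R_{i+1}<D_i$. For the same reason, every idle interval of a feasible schedule lies in a cell, namely the last cell that starts no later than it does. Let $\load(R,D)$ be the total length of the jobs with windows in $[R,D]$, and consider vectors $x\ge0$ with
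\begin{equation}\label{eq:hall}
x_a+\dots+x_b\;\le\;D_b-R_a-\load(R_a,D_b)\qquad\text{for all }a\le b .
\end{equation}
If we assign some idle intervals of a schedule to cells containing them, the total lengths $x_i$ satisfy (\ref{eq:hall}).

Conversely, let $x$ be an integer solution of (\ref{eq:hall}). Add a dummy job of length $x_i$ with window $[R_i,D_i]$ for each $i$. All release times occur among the $R_i$ and all deadlines among the $D_i$, so by Horn's criterion~\cite{Horn} the enlarged instance is feasible. We now make the dummy jobs contiguous, one at a time. Every other job running between the start and the completion of dummy $i$ is released by $R_i$ or has deadline at least $D_i$. Move the jobs of the first kind and the idle time to the left end of this span, and the remaining jobs to its right end, preserving their order. The schedule stays feasible, and dummies that were contiguous stay contiguous. So $x$ is realized by one idle interval for each nonzero $x_i$.

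\emph{Bins.} Cell $i$ becomes a bin of capacity $D_i-R_i-\load(R_i,D_i)$. For each $i<m$ create a job of size $D_i-R_{i+1}-\load(R_{i+1},D_i)$ with window $\{i,i+1\}$. An original job whose window lies in no cell keeps its size. Its new window extends from the last $i$ with $R_i\le r_j$ to the first $i$ with $D_i\ge d_j$. The other original jobs are dropped.

The cells that contain a given window are consecutive. It follows that the right-hand side of (\ref{eq:hall}) equals the capacity of bins $a,\dots,b$ minus the size of the jobs with windows among these bins. By Hall's theorem, (\ref{eq:hall}) says that all jobs fit into the capacities $u_i-x_i$.

The total capacity exceeds the total job size by exactly the total idle time. Also, a best packing into the closed bins extends by augmenting paths to a packing of all jobs into all bins, without unloading any bin. So the waste equals the total idle time minus the maximum of $\sum x_i$ over the solutions of (\ref{eq:hall}) that vanish on closed bins. One minimum-cost flow finds such an $x$.
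\end{proof}

From now on we consider only the bin problem. We write $n$ for the number of bins and $W(g)$ for the minimum waste with at most $g$ open bins. Bin $t$ lies between \emph{positions} $t-1$ and $t$, and the interval $(a,b]$ consists of bins $a+1,\dots,b$. By inserting bins of capacity $0$ and jobs of size $0$, we may assume that for each $k$ there is exactly one job whose window ends at bin $k$. We call it job $k$, its size $p_k$, and its window $(r_k,k]$. A job is \emph{inside} an interval if its window is.

\paragraph{Walks.}
We describe a set of open bins by its counting function, and we need this description in a slightly more general setting. In a \emph{layered instance}, each position $t$ has a set of allowed integer \emph{layers} $j$. The allowed pairs $(t,j)$ are \emph{states}, and each has a capacity $u(t,j)\ge0$.

A \emph{walk} on $(a,b]$ is a nondecreasing function $N$ on $\{a,\dots,b\}$ such that each $(t,N(t))$ is a state. Bin $t$ is open if $N(t)>N(t-1)$. Otherwise it is closed and has capacity $u(t,N(t))$. The waste $\nu(N)$ is computed using the jobs inside $(a,b]$. A walk with waste $0$ is \emph{perfect}. The \emph{count} of $N$ on $I=(a,b]$ is $N[I]=N(a,b]=N(b)-N(a)$. Our actual problem is the \emph{plain} instance, in which all layers are allowed and $u(t,j)=u_t$.

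We often replace the part of a walk on $I$ by a perfect walk on $I$. The jobs inside $I$ are of no use elsewhere, so this removes all waste in $I$ and leaves the packing outside $I$ intact.

\paragraph{Greedy packings.}
Process the jobs in order of their indices, and let each fill the leftmost free capacity in its window. After job $k$, this is a best packing of the jobs up to $k$~\cite{Glo}. Let $\nu_k$ be its waste, and let the \emph{surplus} $\sur_k$ be the unpacked amount of job $k$. Then $\nu_k=\nu_{k-1}-p_k+\sur_k$. The greedy rule also has the following property.
\begin{description}
\item[(G)] If a closed bin $v$ is not full after job $k$, then no job $l\le k$ with $r_l<v$ is used in a bin after $v$.
\end{description}

\section{Main Idea}\label{sec:idea}

This section is informal, and the proofs do not depend on it.

\paragraph{Overcharging restores convexity.}
Convexity would follow at once if the pointwise maximum and minimum of two walks had no more total waste than the walks themselves. This is false. Take capacities $1,3,1,3$ and one job of size $4$ whose window contains all four bins. The open sets $\{1,4\}$ and $\{2,3\}$ both have waste $0$, but the maximum of their walks is $\{1,3\}$, with waste $2$.

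The waste equals the closed capacity, minus the job sizes, plus the surpluses, and the surpluses are the troublesome terms. We replace them by upper bounds that depend only on counts. If a walk opens as many bins in an interval as the best perfect walk does, we charge it the surplus of that best walk. In the example, every set of two open bins is charged the surplus $2$ of the set $\{2,4\}$. The resulting function is convex. Its optimum is still correct, since an overcharged walk can switch to the best perfect walk.

\paragraph{Few coefficients matter.}
The new function has two coefficients for each interval, and they are as hard to compute as the optimum itself. However, they matter only for intervals in which the current solution has almost enough open bins to be perfect. On such an interval, the best perfect walk stays within a constant distance of the current solution, and so do all optimal solutions with more open bins. A dynamic program confined to a band of constant width runs in nearly quadratic time.

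\paragraph{Finding the band.}
We solve the two halves of the instance recursively. Then we increase the number of open bins and follow the region around the midpoint in which the solution has settled. In each phase we extend the band by $\sqrt n$ unconstrained positions on each side, which adds only $O(n)$ states. A binary search then jumps to a solution whose settled region outgrows this extension. There are $O(\sqrt n)$ phases, each of nearly quadratic cost.

\section{A Convex Formulation}\label{sec:convex}

Consider any layered instance. For a state $(a,i)$ and a position $b>a$, let $c(a,i;b)$ be the least $j$ such that there is a perfect walk from $(a,i)$ to $(b,j)$, or $\infty$ if there is none. Let $\sigma(a,i;b,j)$ be the largest surplus of job $b$ in a perfect walk from $(a,i)$ to $(b,j)$. It is $0$ if there is no such walk or if job $b$ is not inside $(a,b]$. Lowering the first value of a walk can only open its first bin. Hence $c$ is nondecreasing and $\sigma$ is nonincreasing in $i$.

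A walk $N$ on an interval $A$ is \emph{admissible} if $N(b)\le c(a,N(a);b)$ for all $(a,b]\subseteq A$. We define
\[
\pi_b(N)=\max_{a<b}\,\sigma(a,N(a);b,N(b)),\qquad
\Phi(N)=\sum_{t\text{ closed}}u(t,N(t))-\sum_{k\text{ inside }A}p_k+\sum_b\pi_b(N).
\]
We call $\pi_b(N)$ the \emph{penalty} at $b$. The waste $\nu(N)$ is given by the same formula with $\sur_b$ in place of $\pi_b$.

\begin{lemma}[exactness]\label{lem:exact}
{\rm(a)} Every walk $N$ has $\sur_b(N)\le\pi_b(N)$ for all jobs $b$ inside $A$, and so $\nu(N)\le\Phi(N)$.

{\rm(b)} For every walk $N$ there is an admissible walk $N'$ that starts in the same state, ends in the same or a lower layer, and has $\Phi(N')=\nu(N')\le\nu(N)$.
\end{lemma}

\begin{proof}
We may assume that $A=(0,n]$.

(a) If $\sur_b(N)>0$, then after job $b$ all closed bins in $(r_b,b]$ are full. Let $a\le r_b$ be the last closed bin up to $r_b$ that is not full at this point, or $0$ if there is none. By (G), the closed bins of $(a,b]$ are filled only by jobs inside $(a,b]$. So the restriction of $N$ to $(a,b]$ is perfect, and job $b$ has the same surplus in it.

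(b) We apply two operations as long as possible. Each of them lexicographically decreases the vector
\[
(\nu_n,\,N(n),\,\nu_{n-1},\,N(n-1),\,\dots,\,\nu_0),
\]
so the process ends. Both operations replace the part of $N$ on some $(a,b]$ by a perfect walk from $(a,N(a))$ that ends no higher than $N(b)$. No new bin outside $(a,b]$ becomes closed, so $\nu_k$ does not increase for any $k\ge b$.

First, if $N(b)>c(a,N(a);b)$, we use a perfect walk that ends in a lower layer. This decreases $N(b)$.

Second, if $\sigma=\sigma(a,N(a);b,N(b))$ exceeds $\sur_b(N)$, we use a perfect walk that attains $\sigma$. Without job $b$, this walk has waste $p_b-\sigma$. The bins outside $(a,b]$ can be packed as before, with waste at most $\nu_b(N)$. So the new value of $\nu_{b-1}$ is at most $\nu_b(N)+p_b-\sigma<\nu_{b-1}(N)$.

The final walk is admissible, and its penalties equal its surpluses.
\end{proof}

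We write $\vee$ and $\wedge$ for the pointwise maximum and minimum.

\begin{lemma}[uncrossing]\label{lem:uncross}
Let $N,N'$ be admissible walks on the same interval. Then $N\vee N'$ and $N\wedge N'$ are admissible, and their total closed capacity is at most that of $N$ and $N'$. Moreover:
\begin{description}
\item[\rm(a)] If $N(b)>N'(b)$, then $\pi_b(N\vee N')\le\pi_b(N)$ and $\pi_b(N\wedge N')\le\pi_b(N')$.
\item[\rm(b)] If $N(b)=N'(b)$, then $\pi_b(N\vee N')\le\min\{\pi_b(N),\pi_b(N')\}$ and $\pi_b(N\wedge N')\le\max\{\pi_b(N),\pi_b(N')\}$.
\end{description}
In particular, $\Phi(N\vee N')+\Phi(N\wedge N')\le\Phi(N)+\Phi(N')$.
\end{lemma}

\begin{proof}
Admissibility is preserved because $c(a,i;b)$ is nondecreasing in $i$. At each bin $t$, the new walks make the same two steps as the old ones, unless the old walks strictly change order between $t-1$ and $t$. In that case bin $t$ is open in both new walks.

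The bounds on $\pi_b(N\vee N')$ hold because $\sigma$ is nonincreasing in $i$. Now let $N(b)\ge N'(b)$. Each term of $\pi_b(N\wedge N')$ is either a term of $\pi_b(N')$ or equal to $\sigma(a,N(a);b,N'(b))$. In case (b) the latter is a term of $\pi_b(N)$. In case (a) it is $0$, since $N'(b)<N(b)\le c(a,N(a);b)$.
\end{proof}

\paragraph{The plain instance.}
Here nothing changes if we add a constant to a walk. For an interval $I=(a,b]$, let $c(I)$ be the least count of a perfect walk on $I$. Let $\sigma(I)$ be the largest surplus of job $b$ in a perfect walk with this count, and $0$ if job $b$ is not inside $I$. The \emph{slack} of $I$ in a walk $N$ is $c(I)-N[I]$. A walk is admissible if no slack is negative, and then
\begin{equation}\label{eq:plain}
\pi_b(N)=\max\bigl(\{0\}\cup\{\sigma(a,b]:(a,b]\text{ has slack }0\text{ in }N\}\bigr).
\end{equation}

Fix an interval $A$, and let $W$ refer to the subinstance $A$. While the waste is positive, opening a bin that is not full reduces it. So $W$ is strictly decreasing up to $c(A)$, and it is $0$ from there on.

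Let $0\le g\le c(A)$. By Lemma~\ref{lem:exact}, the minimum of $\Phi$ over the admissible walks on $A$ from layer $0$ to layer $g$ is $W(g)$. By Lemma~\ref{lem:uncross}, the minimizers are closed under $\wedge$. We call the least minimizer $N_g$ the \emph{canonical} walk on $A$ with count $g$, and we write $T_A=N_{c(A)}$.

The walk $T_A$ is perfect. Its penalties equal its surpluses and $A$ has slack $0$ in it, so $T_A$ attains both $c(A)$ and $\sigma(A)$.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $g<g'\le c(A)$, and uncross $N_g$ with $N_{g'}-1$. The maximum goes from layer $0$ to layer $g'-1$, and the minimum from layer $-1$ to layer $g$. Hence
\[
W(g+1)+W(g'-1)\le W(g)+W(g').
\]
So $W$ is convex up to $c(A)$. It is nonnegative and vanishes from $c(A)$ on, so it is convex everywhere. Lemma~\ref{lem:reduction} transfers this to schedules.
\end{proof}

\begin{lemma}[interlacing]\label{lem:interlace}
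If $g<c(A)$, then $N_g\le N_{g+1}\le N_g+1$.
\end{lemma}

\begin{proof}
Uncrossing $N_g$ with $N_{g+1}$ gives walks with counts $g$ and $g+1$, so both are minimizers. As $N_g$ is the least minimizer, $N_g\le N_g\wedge N_{g+1}$. Uncrossing $N_g+1$ with $N_{g+1}$ gives the other inequality in the same way.
\end{proof}

\section{Stability of Canonical Walks}\label{sec:stable}

This section concerns the plain instance. We compare canonical walks on different intervals. When we speak of the slack of $I$ in a walk, it is understood that the walk is defined on $I$.

\begin{lemma}[exchange]\label{lem:exchange}
Let $N,N'$ be canonical walks, both defined on positions $x,\dots,y$, and let $D=N'-N$. Suppose that the maximum $\theta$ of $D$ on these positions is attained neither at $x$ nor at $y$. Then one of the following holds.
\begin{description}
\item[\rm(i)] Some $(a,b]$ with $a<x<b\le y$ and $D(b)\ge\theta-1$ has slack at most $1$ in $N$.
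\item[\rm(ii)] Some $(a,b]$ with $x<a<y<b$ and $D(a)=\theta$ has slack at most $1$ in $N'$.
\end{description}
\end{lemma}

\begin{proof}
Suppose that neither holds. Let $Z=\{t\in[x,y]:D(t)=\theta\}$, $\tilde N=N+\one_Z$ and $\tilde N'=N'-\one_Z$. On $[x,y]$, up to additive constants, these are the maximum and the minimum of $N$ and $N'-\theta+1$. They agree with $N$ and $N'$ at $x$ and $y$. So Lemma~\ref{lem:uncross} takes care of the closed capacity and of the intervals contained in $(x,y]$.

Any other interval whose count changes has one end in $Z$. If the count drops, the slack becomes positive. If it grows, the slack was at least $2$, by our assumption, and it stays positive. Hence the new walks are admissible, and no penalty at a position $b\le x$ or $b>y$ increases.

Now let $x<b\le y$. Write $\pi_b(N)=\max\{O,P\}$, where $O$ comes from the intervals starting before $x$ and $P$ from the others. Write $\pi_b(N')=\max\{O',P'\}$ likewise. There are three cases.
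\begin{itemize}
\item If $D(b)<\theta-1$, then $O$ and $O'$ are unchanged. By Lemma~\ref{lem:uncross}(a), $P$ and $P'$ do not increase.
\item If $D(b)=\theta$, then the intervals starting before $x$ contribute nothing in the new walks. So the new penalties sum to at most $P+P'$.
\item If $D(b)=\theta-1$, then $O=0$, because (i) fails. By Lemma~\ref{lem:uncross}(b), the new penalties sum to at most $\min\{P,P'\}+\max\{O',P,P'\}\le P+\max\{O',P'\}$.
\end{itemize}
Thus $\Phi(\tilde N)+\Phi(\tilde N')\le\Phi(N)+\Phi(N')$, and both new walks are minimizers. But $\tilde N'$ lies below $N'$ and differs from it, a contradiction.
\end{proof}

Interchanging $N$ and $N'$ gives the corresponding statement for a minimum of $D$. We refer to its two outcomes as (i$'$) and (ii$'$).

We will also glue walks. Suppose that $I\subseteq J$, that $K\subseteq I$, and that $J\setminus K$ consists of at most two intervals. Follow $T_I$ on $K$ and use perfect walks on those intervals. The result is perfect on $J$, because the jobs that $T_I$ uses in $K$ are inside neither of them.

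\begin{lemma}[proximity]\label{lem:prox}
Let $I=(e,f]$ have slack $\ell$ in a canonical walk $N$. Then, for $e\le t\le f$,
\[
-1\;\le\;T_I(e,t]-N(e,t]\;\le\;\ell+2 .
\]
\end{lemma}

\begin{proof}
Let $D(t)$ be the middle expression, so $D(e)=0$ and $D(f)=\ell\ge0$. We apply Lemma~\ref{lem:exchange} on $[e,f]$ with $N'=T_I$. Outcomes (ii) and (i$'$) are impossible, since $T_I$ is defined only on $I$.

If $\min D<0$, then (ii$'$) gives an interval $(a,b]$ of slack at most $1$ in $N$, with $D(a)=\min D$ and $b>f$. By admissibility and gluing,
\[
N(e,b]\le c(e,b]\le T_I(e,a]+N(a,b]+1 .
\]
Hence $D(a)\ge-1$.

If $\max D>\ell$, then (i) gives an interval $(a,b]$ of slack at most $1$ in $N$, with $a<e$ and $D(b)\ge\max D-1$. Now $N(a,f]\le c(a,f]\le N(a,b]+1+T_I(b,f]$. Hence $D(b)\le\ell+1$.
\end{proof}

The next lemma says that a solution with more open bins overall, or with less help from outside jobs, has almost as many open bins in every interval.

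\begin{lemma}[monotonicity]\label{lem:mono}
Let $N$ be canonical on $A$, and let $N'$ be canonical on $B\subseteq A$. Suppose that $N'=T_B$, or that $B=A$ and $N'[A]\ge N[A]$. Then $N[K]\le N'[K]+5$ for every interval $K\subseteq B$.
\end{lemma}

\begin{proof}
Comparing both walks with $T_I$ by Lemma~\ref{lem:prox} gives the following.
\begin{description}
\item[$(*)$] If $I$ has slack at most $1$ in $N'$, and $K$ is a prefix or a suffix of $I$, then $N[K]\le N'[K]+4$.
\end{description}
Let $B=(e,f]$ and $D=N'-N$. Choose $x<y$ to maximize $\delta=D(x)-D(y)$, with $y$ as small as possible for this $x$. Suppose that $\delta\ge6$. Then $D(y)$ is the minimum of $D$ on $[x,f]$, and $D(x)$ is its maximum on $[e,y]$. We have $D(f)\ge D(x)-2>D(y)$, by Lemma~\ref{lem:prox} if $N'=T_B$ and by Lemma~\ref{lem:interlace} otherwise.

Apply Lemma~\ref{lem:exchange} to the minimum on $[x,f]$. In outcome (i$'$), property $(*)$ with $K=(x,b]$ gives $\delta-1\le4$. So (ii$'$) holds: some $(a,b]$ with $D(a)=D(y)$ and $b>f$ has slack at most $1$ in $N$. By the choice of $y$, we have $a\ge y$. Also $B\ne A$, so $N'=T_B$, and Lemma~\ref{lem:prox} gives $D(e)\le D(y)+1<D(x)$.

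Now apply Lemma~\ref{lem:exchange} to the maximum on $[e,y]$, and call the resulting interval $(a',b']$. In outcome (ii), property $(*)$ with $K=(a',y]$ gives $\delta\le4$. So (i) holds: $a'<e$, $D(b')\ge D(x)-1$, and $(a',b']$ has slack at most $1$ in $N$. Here $b'<y\le a$. Gluing three walks gives
\[
N(a',b]\le c(a',b]\le (N(a',b']+1)+T_B(b',a]+(N(a,b]+1).
\]
Thus $\delta-1\le D(b')-D(a)\le2$, a contradiction.
\end{proof}

\section{Dynamic Programming in a Corridor}\label{sec:corridor}

A \emph{corridor} is a layered instance with capacities $u(t,j)=u_t$ and with states $\lo(t)\le j\le\hi(t)$. We require that $\lo\le\hi$, that both are nondecreasing, and that $\lo(t+1)\le\lo(t)+1$. In this section the positions are $0,\dots,n$, and $M$ is the number of states.

\paragraph{Frontiers.}
Fix integer job sizes and a source state $s=(a,i)$. A walk from $s$ is \emph{filled} if its closed bins can be filled by jobs $k$ with $r_k\ge a$. The windows of these jobs may extend beyond the end of the walk. The source \emph{reaches} the final state of each filled walk.

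The \emph{frontier} of $s$ in layer $j$ is a pair $F_s(j)=(t,\varphi)$. Here $t$ is the last position such that $s$ reaches $(t,j)$. The number $\varphi$ is the largest amount that can be placed in bin $t+1$, ignoring its capacity, in addition to filling a walk from $s$ to $(t,j)$. For $t=n$ it is $0$. Pairs are compared lexicographically, and $F_s(j)=-\infty$ if $s$ reaches no state of layer $j$.

We record some simple facts.
\begin{description}
\item[(F1)] If $s$ reaches $(t,j)$, then it reaches every state $(t',j')$ with $a<t'\le t$ and $j'\ge j$. If $t<n$, it also reaches $(t+1,j')$ for all $j<j'\le\hi(t+1)$.
\item[(F2)] The layers with $F_s(j)\ne-\infty$ form a range starting at $i$, and the positions $t$ are nondecreasing along it.
\item[(F3)] If $s$ reaches a state $z$ at a position after $a$, then $F_s\ge F_z$ in all layers.
\end{description}
For (F1), cut the walk and raise its last value, or open one more bin. Fact (F2) follows from (F1). Fact (F3) holds because walks before and after $z$ use different jobs.

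The speed of the dynamic program comes from the next lemma.

\begin{lemma}[single crossing]\label{lem:cross}
Let $s=(a,i)$ and $z=(v,h)$ with $a<v$, and let $h\le j<j'$. If $F_s(j)\ge F_z(j)$, then $F_s(j')\ge F_z(j')$.
\end{lemma}

\begin{proof}
By (F2) and (F3), we may assume that both entries of $F_z$ are finite and that $s$ does not reach $z$. Let $F_s(j)=(t,\varphi)$ and $F_z(j')=(t',\varphi')$, so $t\ge v$. If $s$ reaches position $t'$ in a layer below $j'$, we are done by (F1). In particular we may assume that $t<t'$.

\emph{An auxiliary instance.} Change the corridor as follows, first appending a dummy bin if $t'=n$.
\begin{itemize}
\item From position $t+1$ on, delete all states in layers up to $j$. Then add a \emph{shortcut} consisting of the states $(t+1,j),(t+2,j),\dots$. The first has capacity $\varphi+\frac12$ and the others have capacity $0$.
\item From position $t'+1$ on, allow only the shortcut and layer $j'$. In layer $j'$, the capacity is $\varphi'$ at $t'+1$ and $0$ afterwards.
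\end{itemize}
We consider walks that continue to the last position. A walk from $s$ or $z$ that uses the shortcut passes through $(t+1,j)$. Its waste is positive, since $F_z(j)\le F_s(j)=(t,\varphi)$. By integrality, its waste is at least $\frac12$. Therefore a walk of waste $0$ from $s$ avoids the shortcut and shows that $F_s(j')\ge(t',\varphi')$. We will construct such a walk.

There is a walk from $s$ along the shortcut with waste $\frac12$, and a walk from $z$ with waste $0$. By Lemma~\ref{lem:exact}, we obtain an admissible walk $P$ from $s$ that ends in layer $j$ and has $\Phi(P)=\nu(P)=\frac12$. We also obtain an admissible walk $Q$ from $z$ with $\Phi(Q)=\nu(Q)=0$. By integrality, $P$ is filled up to position $t$. As $s$ does not reach $z$, we have $P(v)>h=Q(v)$.

\emph{Uncrossing.} Suppose that $Q(b)\ge c(a',P(a');b)$ for some $a'<v<b$, where $c$ refers to the auxiliary instance. Follow $P$ up to $a'$, then a perfect walk on $(a',b]$ that ends no higher than $Q(b)$, and then $Q$. The three parts use different jobs, so this walk has waste $0$, and we are done.

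Otherwise, let $P'$ be $P$ up to $v$ and $P\vee Q$ from there on. Let $Q'=P\wedge Q$ from $v$ on. Both are admissible, by Lemma~\ref{lem:uncross} and by the case we are in. Consider a position $b>v$.
\begin{itemize}
\item If $Q(b)\ge P(b)$, then the intervals starting before $v$ contribute nothing to $\pi_b(P')$.
\item If $Q(b)<P(b)$, then they contribute the same as to $\pi_b(P)$, and Lemma~\ref{lem:uncross}(a) applies to the other intervals.
\end{itemize}
In both cases $\pi_b(P')+\pi_b(Q')\le\pi_b(P)+\pi_b(Q)$. Hence $\Phi(P')+\Phi(Q')\le\frac12$. The walk $Q'$ starts at $z$ and ends on the shortcut, so $\Phi(Q')\ge\frac12$. Thus $P'$ has waste $0$.
\end{proof}

\paragraph{The recurrence.}
We start with all job sizes equal to $0$. In round $k=1,\dots,n$ we raise the size of job $k$ to $p_k$. This affects only the sources $s=(a,i)$ with $a\le r_k$. Let $F_s^q$ be the frontier of such a source when job $k$ has size $q$.

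Layer $j$ is \emph{active} if $F^q_s(j)=(t,\varphi)$ with $r_k\le t<k$. If in addition $(t+1,j)$ is a state, the \emph{deficit} of the layer is $u_{t+1}-\varphi\ge1$. If the deficit is $1$, we call the state $(t+1,j)$ an \emph{event}. An event $z$ lies after position $r_k$, so $F_z$ does not change in this round.

\begin{lemma}[recurrence]\label{lem:rec}
The frontier $F_s^{q+1}$ is obtained from $F_s^q$ by adding $1$ to $\varphi$ in each active layer and then taking the pointwise maximum with $F_z$ for all events $z$.
\end{lemma}

\begin{proof}
The extra unit of job $k$ can go into bin $t+1$ of an active layer. So $s$ now reaches each event, and by (F3) the stated values are lower bounds.

Conversely, take a walk that realizes $F^{q+1}_s(j)=(t,\varphi)$. Add bin $t+1$ as a closed bin of capacity $\varphi$, and pack greedily. If job $k$ contributes at most $q$ units, then $F^q_s(j)\ge(t,\varphi)$. Otherwise let $v$ be the bin that receives its last unit.

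If $v=t+1$, then $F^q_s(j)\ge(t,\varphi-1)$, and in the case of equality layer $j$ is active. If $v\le t$, let $z=(v,h)$ be the state of the walk at position $v$. By (G), the later bins are filled by jobs $l<k$ with $r_l\ge v$, so $F_z(j)\ge(t,\varphi)$. Also $F_s^q(h)\ge(v-1,u_v-1)$. So either $z$ is an event, or $s$ already reaches $z$ and $F^q_s\ge F_z$.
\end{proof}

\begin{lemma}[running time]\label{lem:dp}
In a corridor with $M$ states, the values $c(a,i;b)$, and the values $\sigma(a,i;b,c(a,i;b))$ where $c$ is finite, can all be computed with $O(M^2\log^2M)$ arithmetic operations.
\end{lemma}

\begin{proof}
We store each frontier in a persistent balanced tree~\cite{DSST} whose leaves are the at most $M$ layers. All trees have the same shape. Internal nodes hold pending additions to $\varphi$ and minimum deficits. In time $O(\log M)$ we can read an entry, add to a range, find the minimum deficit in a range, or copy a range from another tree. The initial frontier of a source takes one pass over the states.

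In round $k$, the active layers of a source form a range, by (F2). One range addition advances $q$ to $p_k$ or to the next value at which there are events.

We process these events in order of increasing layer. By (F1) and (F2), their positions are then strictly increasing. Let $V$ initially be $F^q_s$. For each event $z=(v,h)$, we replace $V$ by its pointwise maximum with $F_z$. At that moment, $V$ is a maximum of frontiers of sources located before $v$, all for the same job sizes. By Lemma~\ref{lem:cross}, the layers with $F_z(j)>V(j)$ form a range starting at $h$, or there are none. We find this range by binary search and copy it from $F_z$.

Finally, we add $1$ in the active layers that were not overwritten. The overwritten entries have already grown by at least this much. So the result is $F^{q+1}_s$.

Each event is a state that $s$ reaches for the first time. Hence each of the $M$ sources has at most $M$ events and $n\le M$ rounds, each of cost $O(\log^2M)$.

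At the end of round $k$, the value $c(a,i;k)$ is the lowest layer in which $F_s$ has position at least $k$. If $a\le r_k$, the corresponding $\sigma$ is $p_k-q$, where $q$ is the first size at which this state was reached. We keep track of both values as the round proceeds.
\end{proof}

\section{Minimizing the Energy}\label{sec:energy}

We return to the plain instance.

\paragraph{Estimates.}
An \emph{estimate} for an interval $I$ is a pair $(\hat c(I),\hat\sigma(I))$ such that either $\hat c(I)>c(I)$, or $\hat c(I)=c(I)$ and $\hat\sigma(I)\le\sigma(I)$. It is \emph{exact} if it equals $(c(I),\sigma(I))$. Initially all estimates are $(\infty,0)$.

To \emph{search} a corridor, we apply Lemma~\ref{lem:dp}. For each interval we then keep the best perfect walk seen so far, preferring a smaller count and then a larger surplus. If some vertical shift of $T_I$ lies in the corridor, the estimate for $I$ becomes exact.

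To \emph{probe} an admissible walk $N$, we search the corridor with $\lo=N-20$ and $\hi=N+20$. By Lemma~\ref{lem:prox}, probing a canonical walk makes the estimates exact for all intervals of slack at most $18$ in it.

Fix an interval $A$. Define $\hat\Phi$ like $\Phi$, using the estimates in the admissibility constraints and in (\ref{eq:plain}). Regard both functions as $\infty$ where their constraints fail. Then $\hat\Phi\le\Phi$. Lemma~\ref{lem:uncross} holds for $\hat\Phi$, because its proof uses only monotonicity in $i$ and the fact that $\sigma$ vanishes below $c$.

Let $\hat W(g)$ be the minimum of $\hat\Phi$ over the walks from layer $0$ to layer $g$. If it is finite, let $\hat N_g$ be the least minimizer. The proof of Theorem~\ref{thm:convex} shows that $\hat W$ is convex.

\begin{lemma}[flow computation]\label{lem:flow}
If $|A|=m$ and $g\le m+1$, then $\hat W(g)$ and $\hat N_g$ can be computed deterministically in time $m^{2+o(1)}\log^{O(1)}(nU)$.
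\end{lemma}

\begin{proof}
The conditions on $N$ are constraints on differences of two variables. For each bin $t$, add a variable $y_t$ with $y_t\ge N(t)$ and $y_t\ge N(t-1)+1$. The closed capacity is the minimum of $\sum_t u_t(y_t-N(t))$.

For each $b$, list the intervals $(a_l,b]$ with finite $\hat c$ so that their values $\hat\sigma_1\ge\hat\sigma_2\ge\cdots$ are sorted, and end this list of values with $0$. Add variables $Y_l$ with
\[
Y_l\le N(b),\qquad Y_l\le Y_{l-1}\ \ (l>1),\qquad Y_l\le N(a_l)+\hat c(a_l,b]-1 .
\]
The least possible value of $N(b)-Y_l$ is $1$ if one of the first $l$ intervals has count $\hat c$, and $0$ otherwise. So the penalty at $b$ is the minimum of $\sum_l(\hat\sigma_l-\hat\sigma_{l+1})(N(b)-Y_l)$.

To select the least minimizer, multiply the objective by $(m+1)^2$ and add $\sum_t N(t)$. We obtain a linear program with $O(m^2)$ difference constraints, which is the dual of a minimum-cost flow problem.

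A minimum-cost flow on $\mu$ arcs, with integer demands and capacities at most $U'$ and integer costs at most $C$ in absolute value, can be found deterministically in time $\mu^{1+o(1)}\log U'\log C$~\cite{vdB}. Shortest paths in the residual graph then give an integer dual solution. Such paths, or a negative cycle showing that the constraints are infeasible, can be found deterministically in time $\mu\log^{O(1)}(\mu C)$~\cite{HJS}.
\end{proof}

\begin{lemma}[local exactness]\label{lem:local}
Let $g\le c(A)$. Suppose that the estimate is exact for every interval $I$ that has slack at most $1$ in $N_g$ and satisfies $\max\{N_g[I],\hat N_g[I]\}\ge c(I)$. Then $\hat N_g=N_g$.
\end{lemma}

\begin{proof}
Write $N=N_g$ and $\hat N=\hat N_g$, and suppose that they differ. If $N>\hat N$ somewhere, let $Z$ be the set where $N-\hat N$ is largest, and put $P=N-\one_Z$ and $Q=\hat N+\one_Z$. Otherwise let $Z$ be the set where $\hat N-N$ is largest, and put $P=N+\one_Z$ and $Q=\hat N-\one_Z$.

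In both cases, $P$ and $Q$ arise by uncrossing $N$ with a shift of $\hat N$. So they have count $g$, and $\hat\Phi(P)+\hat\Phi(Q)\le\hat\Phi(N)+\hat\Phi(\hat N)$.

For every $I$ we have $P[I]\le N[I]+1$ and $P[I]\le\max\{N[I],\hat N[I]\}$. Hence all intervals with $N[I]\ge c(I)$ or $P[I]\ge c(I)$ have exact estimates. It follows that $\hat\Phi=\Phi$ at both $N$ and $P$. Therefore $P$ minimizes $\Phi$ and $Q$ minimizes $\hat\Phi$. This contradicts the minimality of $N$ in the first case and that of $\hat N$ in the second.
\end{proof}

\paragraph{Recognizing canonical walks.}
The binary search needs a way to check its answers. Let $\calF$ be a family of subintervals of $A$ that is closed under taking subintervals and does not contain $A$. We say that $g$ \emph{passes} if the following two conditions hold.
\begin{description}
\item[(T1)] $\hat W(g)$ is finite and $\hat W(g+1)<\nu(\hat N_g)\le\hat W(g)$.
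\item[(T2)] Every interval on which $\hat N_g$ is perfect belongs to $\calF$.
\end{description}
Checking this takes two applications of Lemma~\ref{lem:flow} and one greedy packing from each starting position.

\begin{lemma}[test]\label{lem:test}
Let $g\ge0$. If $g\le c(A)$, assume that all intervals of $\calF$ with slack at most $1$ in $N_g$ have exact estimates.

{\rm(a)} If $g$ passes, then $g<c(A)$ and $\hat N_g=N_g$.

{\rm(b)} If $g\le c(A)$ and all intervals with slack at most $1$ in $N_g$ belong to $\calF$, then $g$ passes.
\end{lemma}

\begin{proof}
(b) We have $g<c(A)$, since $A\notin\calF$. Lemma~\ref{lem:local} gives $\hat N_g=N_g$. So $\nu(\hat N_g)=\hat W(g)=W(g)>W(g+1)\ge\hat W(g+1)$. An interval on which $N_g$ is perfect has slack $0$, so (T2) holds as well.

(a) Write $\hat N=\hat N_g$. By (T2), $\nu(\hat N)>0$. By (T1) and convexity, $\hat W$ is positive up to $g$. Since $\hat W(c(A))\le0$, we get $g<c(A)$.

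Write $N=N_g$. The inequalities $\nu(\hat N)\le\hat W(g)\le\hat\Phi(N)\le W(g)\le\nu(\hat N)$ are all equalities. So $N$ also minimizes $\hat\Phi$, and $\hat N\le N$.

Call a walk \emph{optimal} if it goes from layer $0$ to layer $g$ and has waste $W(g)$. For an optimal walk $P$, let $X(P)$ be the set of closed bins that are not full in some best packing. By the standard alternating-path argument~\cite{DM}, every best packing places all jobs whose windows meet $X(P)$ entirely in $X(P)$. We need three consequences.
\begin{description}
\item[(X1)] $P$ is perfect on each maximal interval that avoids $X(P)$.
\item[(X2)] If $P[I]\ge c(I)$, then $P[I]=c(I)$ and $I$ avoids $X(P)$. Otherwise, inserting $T_I$ would reduce the waste, or reduce the count without increasing the waste.
\item[(X3)] If $P'$ is optimal and all bins of $X(P)$ are closed in $P'$, then $X(P)\subseteq X(P')$. Indeed, these bins alone force waste $W(g)$. So a best packing of $P'$ fills all other closed bins using jobs that avoid $X(P)$, and on $X(P)$ it can be replaced by any best packing of $P$.
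\end{description}

Let $X=X(\hat N)$. Apply the operations in the proof of Lemma~\ref{lem:exact}(b), starting from $\hat N$. By (X2) and (X3), only the second operation occurs, and always on an interval that avoids $X$. We end with a minimizer $N'$ of $\Phi$ that agrees with $\hat N$ at both ends of every bin in $X$.

Since $\hat N\le N\le N'$, all bins of $X$ are closed in $N$. So $X\subseteq X(N)$ by (X3). By (X2), every interval $I$ with $\max\{N[I],\hat N[I]\}\ge c(I)$ avoids $X$. By (X1) and (T2), it belongs to $\calF$. Lemma~\ref{lem:local} now gives $\hat N=N$.
\end{proof}

\paragraph{Algorithm \textsc{Solve}$(A)$.}
The algorithm returns $T_A$. This is trivial if $A$ is a single bin, or if the walk that closes all bins is perfect. Otherwise let $m=|A|$ and $w=\lceil\sqrt m\rceil$. Split $A$ at its middle position $\mu$ into halves $A_1$ and $A_2$. Compute $T_{A_1}$ and $T_{A_2}$ recursively, and probe both.

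The algorithm maintains a count $g<c(A)$, the walk $N_g$, and a range of positions $[x,y]$ called the \emph{core}. Initially $g=0$, $N_0=0$ and $x=y=\mu$. It repeats the following phase.
\begin{enumerate}
\item Let $E=(x-w,y+w]\cap A$. Search the corridor on $E$ with the following bounds:
\[
\begin{array}{lll}
\lo(t)=N_g(x)-20-(x-t), & \hi(t)=N_g(x)+20 & \text{for } t<x,\\
\lo(t)=N_g(t)-20, & \hi(t)=N_g(t)+20 & \text{for } x\le t\le y,\\
\lo(t)=N_g(y)-20, & \hi(t)=N_g(y)+20+(t-y) & \text{for } t>y.
\end{array}
\]
\item If $E=A$, return $\hat N_{\hat c(A)}$.
\item Let $\calF$ consist of all subintervals of $A_1$, of $A_2$ and of $E$. By binary search between $g$ and $m$, find $g'\ge g$ such that $g'$ equals $g$ or passes, while $g'+1$ does not pass. If $g'>g$, adopt $\hat N_{g'}$ as $N_{g'}$. Set $g\leftarrow g'$.
\item Probe $N_g$. Extend the core to include the ends of every interval $I=(a,b]$ with $a<\mu<b$ and $\hat c(I)-N_g[I]\le2$.
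\end{enumerate}

\begin{lemma}[correctness of \textsc{Solve}]\label{lem:solve}
\textsc{Solve}$(A)$ returns $T_A$ after $O(\sqrt m)$ phases.
\end{lemma}

\begin{proof}
Assume that the recursive calls and the earlier phases are correct. We claim that after Step~1 the following holds for every $g'$ with $g\le g'\le c(A)$: each interval $I$ that is contained in $A_1$, $A_2$ or $E$, and has slack at most $1$ in $N_{g'}$, has an exact estimate.

If $I\subseteq A_i$, then by Lemma~\ref{lem:mono} it has slack at most $6$ in $T_{A_i}$. So the probe of $T_{A_i}$ made its estimate exact.

Now let $I\subseteq E$. If $x<\mu$, then $x$ is the left end of an interval $J$ that extends past $\mu$ and had slack at most $2$ in the current or an earlier walk. By Lemma~\ref{lem:mono}, $J$ has slack at most $7$ in $N_g$, so $N_{g'}[J]\le N_g[J]+7$. For $x\le t<\mu$, apply Lemma~\ref{lem:mono} to $(t,\mu]$ and to the two remaining parts of $J$. This gives
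\[
-5\;\le\;N_{g'}(t,\mu]-N_g(t,\mu]\;\le\;17 .
\]
The same holds to the right of $\mu$.

Shift $N_{g'}$ so that it agrees with $N_g$ at $\mu$. It is then within $17$ of $N_g$ on the core, and outside the core its steps are $0$ or $1$. By Lemma~\ref{lem:prox}, a shift of $T_I$ is within $3$ of it. So this shift of $T_I$ lies in the corridor of Step~1, which proves the claim.

If $E=A$, apply the claim with $g'=c(A)$. It gives $\hat c(A)=c(A)$, and by Lemma~\ref{lem:local} Step~2 returns $T_A$.

Otherwise Lemma~\ref{lem:test} applies to all counts from $g$ on. By part (a), the count $m\ge c(A)$ does not pass, so the binary search finds a suitable $g'$. Also by part (a), $g'<c(A)$ and the adopted walk is $N_{g'}$.

As $g'+1$ does not pass, part (b) gives an interval outside $\calF$ with slack at most $1$ in $N_{g'+1}$. By Lemma~\ref{lem:interlace}, its slack in $N_{g'}$ is at most $2$. After the probe in Step~4, the condition $\hat c(I)-N_g[I]\le2$ holds exactly for the intervals of slack at most $2$. Our interval has $\mu$ in its interior and is not contained in $E$. So the core grows by more than $w$ positions, which can happen at most $m/w$ times.
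\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each corridor searched in \textsc{Solve}$(A)$ has $O(m+w^2)=O(m)$ states. A phase consists of two searches and $O(\log m)$ tests. By Lemmas~\ref{lem:dp} and~\ref{lem:flow}, it takes time $m^{2+o(1)}\log^{O(1)}(nU)$. So the time for an interval of length $m$ satisfies
\[
\tau(m)\le2\,\tau(\lceil m/2\rceil)+m^{5/2+o(1)}\log^{O(1)}(nU),
\]
and therefore $\tau(n)\le n^{5/2+o(1)}\log^{O(1)}U$.

Let $A$ be the whole bin instance. Compute $T_A$ and probe it. By Lemma~\ref{lem:mono}, an interval with slack at most $1$ in any $N_g$ has slack at most $6$ in $T_A$, so its estimate is exact. By Lemma~\ref{lem:local}, $\hat N_g=N_g$ for all $g\le c(A)$.

Thus one application of Lemma~\ref{lem:flow} gives an optimal set of open bins for any budget $g$. Since $W$ is convex, a binary search with $O(\log n)$ such applications minimizes $Lg+W(g+2)$ over $g\ge0$. Lemma~\ref{lem:reduction} turns the resulting set of bins into a schedule of minimum energy.
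\end{proof}

\section{Final Comments}

We have shown that power-down scheduling on one processor is a discretely convex problem, and that it can be solved exactly in time $n^{5/2+o(1)}\log^{O(1)}U$.

We do not know whether the exponent $5/2$ is optimal, and we prove no lower bound. Each phase of \textsc{Solve} recomputes everything about the core, although the solution there has already settled. Avoiding this might lead to nearly quadratic time. Going below that would require working with fewer than $n^2$ coefficients.

Because of the flow subroutine, our algorithm is not strongly polynomial and is unlikely to be practical as it stands. A purely combinatorial algorithm with a similar bound would be of interest. An exact polynomial-time algorithm for two processors cannot be expected, in view of the hardness result of~\cite{Bid}.

\end{document}
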